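\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Non-transitivity by a geometric series]{A geometric series shows that tree-like equivalence is not transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{54F50, 28A80, 60L10}
\keywords{tree-like path, height function, reduced path, Eilenberg--Mazur swindle}

\begin{abstract}
Hambly and Lyons asked whether tree-like equivalence is transitive on continuous paths, and whether every continuous path has a unique reduction. Brazas, Conner, Fabel, and Kent answered both questions in the negative by means of inverse limits of trees. We give a short proof of their theorem that constructs no trees. The counterexample is a geometric series of plane loops whose first term is the boundary of a triangle. Grouping the terms in pairs shows that the sum is tree-like both with and without its first term, and the height functions are again given by geometric series.
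\end{abstract}

\maketitle

\section{Introduction}

Hambly and Lyons \cite{HL} proved that the signature of a path of bounded variation in $\R^d$ is trivial exactly when the path cancels itself by backtracking. They measured this cancellation with a single real-valued function. We recall their definition for paths in the plane, writing $*$ for concatenation and $\overline\beta$ for the reverse of $\beta$.

\begin{definition}[\cite{HL}]\label{def:treelike}
A \emph{height function} for a path $f:[0,1]\to\R^2$ is a continuous function $h:[0,1]\to[0,\infty)$ with $h(0)=h(1)=0$ such that, whenever $s\le t$,
\begin{equation}\label{eq:height}
|f(s)-f(t)|\le d_h(s,t):=h(s)+h(t)-2\min_{[s,t]}h .
\end{equation}
A path that has a height function is \emph{tree-like}. We call $\alpha$ and $\beta$ \emph{tree-like equivalent} when $\alpha*\overline\beta$ is tree-like, and we call a path \emph{reduced} when none of its nonconstant subpaths is tree-like.
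\end{definition}

The normalization $h(0)=h(1)=0$ makes every tree-like path closed.\footnote{This condition appears in \cite{HL} but is not displayed in \cite{BCFK}. It is needed, since otherwise $h(t)=1+Lt$ would serve for every $L$-Lipschitz path.} When paths and height functions are required to have bounded variation, Hambly and Lyons obtain an equivalence relation, with one reduced path in each class up to reparameterization. They asked what remains without this requirement.

\begin{question}[{\cite[Problem 1.8]{HL}}]\label{q1}
Is tree-like equivalence transitive on continuous paths?
\end{question}

\begin{question}[{\cite[Problem 1.9]{HL}}]\label{q2}
Does a continuous path determine a unique reduced path?
\end{question}

Brazas, Conner, Fabel, and Kent \cite[Theorem 6.1]{BCFK} showed that the answer to both is no. They had earlier found a failure of transitivity \cite{BCFKtrees} for the related notion, used in \cite{BGLY}, of a loop that factors through an $\R$-tree. The proof in \cite{BCFK} builds two sequences of simplicial trees along the subdivisions of a triangle, metrizes their inverse limits, and checks that the two limiting plane paths agree. It then passes between dendrites and height functions in both directions.

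Our purpose is to prove the same result, Theorem \ref{thm:main} below, directly from \eqref{eq:height}. Let $\lambda$ run around a right isosceles triangle. We define a linear contraction $T$ on loops so that $T\lambda$ runs the opposite way around the two halves of the triangle. Then $\lambda+T\lambda$ consists of three out-and-back trips and is plainly tree-like. It follows that both of the loops
\begin{align*}
\omega&=(\lambda+T\lambda)+(T^2\lambda+T^3\lambda)+\cdots,\\
\omega-\lambda&=(T\lambda+T^2\lambda)+(T^3\lambda+T^4\lambda)+\cdots
\end{align*}
are tree-like, although $\lambda$ is not. Since the second loop is $T\omega$, only one limit has to be taken.

Several ingredients come from earlier work. The triangle and its bisection are those of the Sierpi\'nski--Knopp curve \cite[Chapter 4]{Sagan}, and their use for this problem is due to \cite{BCFK}. Inserting out-and-back loops where a path is constant is a technique of \cite{BCFKtrees}. Describing grafted and self-similar trees through their height functions is standard in the theory of random trees; see, for example, \cite{BS}. Regrouping an infinite sum in two ways is the Eilenberg--Mazur swindle \cite{Mazur}. What we add is the series $\omega$, which lets this swindle replace the two limiting trees.

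Section \ref{sec:heights} contains three elementary facts about height functions. In Section \ref{sec:construction}, we define $\omega$ and write down its height function. In Section \ref{sec:main}, we prove the theorem, quoting no outside result, and then recover the corollary on homotopic paths that is drawn from it in \cite{BCFK}.

\section{Working with height functions}\label{sec:heights}

From now on, a \emph{loop} in $\R^2$ begins and ends at the origin. We extend loops and height functions by zero to all of $\R$. Then \eqref{eq:height} holds for all real $s\le t$, since moving $s$ and $t$ to the nearest points of $[0,1]$ changes neither side. Note also that \eqref{eq:height} is preserved when $f$ and $h$ are reparameterized by the same homeomorphism, increasing or decreasing.

\begin{lemma}\label{lem:simple}
A simple closed curve is not tree-like.
\end{lemma}

\begin{proof}
Let $h$ be a height function for a nonconstant path $f$. Then $\max h>0$. Choose $0<c<\max h$ and a component $(s,t)$ of $\{h>c\}$. We have $0<s<t<1$ and $d_h(s,t)=0$, so $f(s)=f(t)$.
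\end{proof}

\begin{lemma}\label{lem:arc}
Suppose that a loop $f$ stays in a polygonal arc with one end at the origin. Then the distance $h(t)$ from $0$ to $f(t)$, measured along the arc, is a height function for $f$.
\end{lemma}

\begin{proof}
The function $h$ is continuous and vanishes at $0$ and $1$, and $|f(s)-f(t)|\le|h(s)-h(t)|\le d_h(s,t)$.
\end{proof}

\begin{lemma}[Adding height functions]\label{lem:add}
Let $h$ and $k$ be height functions for loops $f$ and $g$. Suppose that $k$ vanishes outside an open set $U$ and that $h$ is constant on each component of $U$. Then $h+k$ is a height function for $f+g$.
\end{lemma}

\begin{proof}
Fix $s\le t$. We claim that $h$ and $k$ attain their minima over $[s,t]$ at a common point. If $[s,t]\subset U$, this holds because $h$ is constant on $[s,t]$. Otherwise, every component of $U$ that meets $[s,t]$ has an endpoint in $[s,t]$. Hence $h$ attains its minimum at a point outside $U$, where $k$ is zero. The claim gives $d_{h+k}(s,t)=d_h(s,t)+d_k(s,t)$, and the triangle inequality finishes the proof.
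\end{proof}

\section{The construction}\label{sec:construction}

\subsection{Bisecting a triangle}

Let $a=(1,1)$, $b=(1,-1)$, and $m=(1,0)$. The segment from $0$ to $m$ cuts the triangle $0ab$ into two similar halves; see Figure \ref{fig:triangle}. Define linear maps $A,B:\R^2\to\R^2$ by requiring that
\begin{align*}
x\mapsto m+Ax\quad&\text{sends }(0,a,b)\text{ to }(m,a,0),\\
x\mapsto m+Bx\quad&\text{sends }(0,a,b)\text{ to }(m,0,b).
\end{align*}
Both $A$ and $B$ multiply lengths by $r=1/\sqrt2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7]
\draw[thick] (0,0)--(1,1)--(1,-1)--cycle;
\draw[dashed] (0,0)--(1,0);
\fill (0,0) circle (0.025) node[left] {$0$};
\fill (1,1) circle (0.025) node[right] {$a$};
\fill (1,-1) circle (0.025) node[right] {$b$};
\fill (1,0) circle (0.025) node[right] {$m$};
\fill (0.5,0.5) circle (0.025) node[above left] {$a/2$};
\fill (0.5,-0.5) circle (0.025) node[below left] {$b/2$};
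\end{tikzpicture}
\caption{The loop $\lambda$ pauses at $m$. The loop $\lambda+T\lambda$ pauses at $a/2$ and at $b/2$.}
\label{fig:triangle}
\end{figure}

Let $\lambda$ be the loop that takes the values $0,a,m,m,b,0$ at the times $0,\frac18,\frac14,\frac34,\frac78,1$ and is affine in between. Thus $\lambda$ goes once around the triangle, pausing at $m$ during $I=(\frac14,\frac34)$. For a loop $f$ and a height function $h$, set
\[
Tf(t)=Af(4t-1)+Bf(4t-2),\qquad Sh(t)=rh(4t-1)+rh(4t-2).
\]
In each formula, the first summand vanishes outside $(\frac14,\frac12)$ and the second vanishes outside $(\frac12,\frac34)$. Therefore $T$ and $S$ multiply sup norms by $r$, and $Tf$ and $Sh$ vanish outside $I$. It follows that $S^2h$ vanishes outside
\[
J=\{t: 4t-1\in I\text{ or }4t-2\in I\}
 =\big(\tfrac5{16},\tfrac7{16}\big)\cup\big(\tfrac9{16},\tfrac{11}{16}\big).
\]

\begin{lemma}\label{lem:scale}
If $h$ is a height function for a loop $f$, then $Sh$ is a height function for $Tf$.
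\end{lemma}

\begin{proof}
Each summand of $Sh$ is a height function for the corresponding summand of $Tf$. Apply Lemma \ref{lem:add} with $U=(\frac12,\frac34)$.
\end{proof}

\begin{lemma}\label{lem:pair}
The loop $\mu=\lambda+T\lambda$ has a height function $\eta$ that is constant on each component of $J$.
\end{lemma}

\begin{proof}
During the four quarters of $[0,1]$, the loop $\mu$ traces in turn the polygons
\[
(0,a,m),\qquad (m,a,0,m),\qquad (m,0,b,m),\qquad (m,b,0).
\]
The middle two are the images of $\lambda$ under $m+A$ and $m+B$, so $\mu$ pauses on the two components of $J$, at $a/2$ and at $b/2$. Cutting $\mu$ at its visits to the origin instead gives three consecutive loops
\[
(0,a,m,a,0),\qquad (0,m,0),\qquad (0,b,m,b,0).
\]
Regard each as zero outside its own time interval, so that their sum is $\mu$. Each stays in an arc with one end at $0$, and so has the height function of Lemma \ref{lem:arc}, which is constant wherever that loop pauses. The three time intervals have disjoint interiors. By Lemma \ref{lem:add}, applied twice, the sum $\eta$ of the three height functions is as required.
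\end{proof}

\subsection{Summing the series}

Since $r<1$, the series
\[
\omega=\sum_{n\ge0}T^n\lambda=\sum_{n\ge0}T^{2n}\mu
\qquad\text{and}\qquad
H=\sum_{n\ge0}S^{2n}\eta
\]
converge uniformly. Note that $\omega$ is a loop and that $\omega=\lambda+T\omega$.

\begin{lemma}\label{lem:series}
The function $H$ is a height function for $\omega$.
\end{lemma}

\begin{proof}
Starting from $f_0=0$ and $h_0=0$, the partial sums of $\sum T^{2n}\mu$ and $\sum S^{2n}\eta$ satisfy
\[
f_{n+1}=\mu+T^2f_n,\qquad h_{n+1}=\eta+S^2h_n .
\]
Suppose that $h_n$ is a height function for $f_n$, as it is when $n=0$. By Lemma \ref{lem:scale}, $S^2h_n$ is a height function for $T^2f_n$, and it vanishes outside $J$. By Lemma \ref{lem:pair} and Lemma \ref{lem:add} with $U=J$, the function $h_{n+1}$ is a height function for $f_{n+1}$. This completes the induction, and the conditions of Definition \ref{def:treelike} pass to uniform limits.
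\end{proof}

\section{Failure of transitivity}\label{sec:main}

\begin{theorem}[{\cite[Theorem 6.1]{BCFK}}]\label{thm:main}
The plane contains two reduced paths $\alpha$ and $\beta$ that are not tree-like equivalent to each other, and a path $\gamma$ to which both are tree-like equivalent.
\end{theorem}

\begin{proof}
For $t\in[0,1]$, put
\[
\alpha(t)=\lambda(t/4),\qquad \beta(t)=\lambda(1-t/4),\qquad \gamma(t)=\omega(3t/4).
\]
Then $\alpha$ and $\beta$ parameterize the arcs $(0,a,m)$ and $(0,b,m)$. They are injective, so they have no nonconstant closed subpaths and are reduced. The loop $\alpha*\overline\beta$ is a simple closed curve, so it is not tree-like, by Lemma \ref{lem:simple}.

On $[\frac34,1]$ we have $T\omega=0$, and so $\omega=\lambda$ there. Hence $\gamma*\overline\beta$ is a reparameterization of $\omega$, which is tree-like by Lemma \ref{lem:series}.

Let $\kappa$ be the loop that follows $\alpha$ during $[0,\frac14]$, pauses at $m$ during $I$, and follows $\overline\alpha$ during $[\frac34,1]$. It agrees with $\lambda$ on $[0,\frac34]$, so $\gamma*\overline\alpha$ is a reparameterization of $\kappa+T\omega$. By Lemma \ref{lem:arc}, $\kappa$ has a height function that is constant on $I$. By Lemma \ref{lem:scale}, $T\omega$ has the height function $SH$, which vanishes outside $I$. Thus $\kappa+T\omega$ is tree-like, by Lemma \ref{lem:add} with $U=I$.

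Reversing time, we conclude that $\alpha*\overline\gamma$ and $\beta*\overline\gamma$ are tree-like.
\end{proof}

This settles Question \ref{q1}. It also settles Question \ref{q2}, because $\gamma$ is equivalent to two reduced paths with different images.

For the corollary we use the standard coding of trees \cite[Theorem 2.1]{DLG}: if $h:[0,1]\to[0,\infty)$ is continuous and vanishes at $0$ and $1$, then $d_h$, extended symmetrically, is a pseudometric whose metric quotient $E$ is an $\R$-tree. The quotient map $\pi:[0,1]\to E$ is a closed path. If $h$ is a height function for $f$, then \eqref{eq:height} says that $f=g\circ\pi$ for a $1$-Lipschitz map $g$.

\begin{corollary}[{\cite[Theorem 1.4]{BCFKtrees}, in the form of \cite[Corollary 6.2]{BCFK}}]
Let $\phi$ and $\theta$ be path-homotopic paths in a topological space $X$. For a suitable path $\psi$ in $X$, each of $\phi*\overline\psi$ and $\theta*\overline\psi$ factors through a closed path in an $\R$-tree.
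\end{corollary}

\begin{proof}
The homotopy gives a map $F$ from the solid triangle $0ab$ to $X$ with $F\circ\alpha=\phi$ and $F\circ\beta=\theta$. Extend $F$ to $\R^2$ by retracting the plane onto the triangle, and let $\psi=F\circ\gamma$. By Theorem \ref{thm:main}, both $\alpha*\overline\gamma$ and $\beta*\overline\gamma$ factor through closed paths in $\R$-trees. Composing with $F$ gives the result.
\end{proof}

\end{document}
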